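\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem*{question}{Question}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\title{\textbf{Ample divisors on $\Mbar_{0,n}$ far from the boundary cone}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We construct ample divisors $D$ on $\Mbar_{0,n}$ that stay outside the cone spanned by the boundary divisors and the canonical class even after $n^{1/2-o(1)}\deg(D)\,\psi_n$ is added to them. The exponent $1/2$ is optimal. We also show that Gibney's conjecture fails for every $n\ge 12$.
\end{abstract}

\maketitle

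\setcounter{section}{-1}
\section{Introduction}
Let $\Mbar_{0,n}$ be the moduli space of stable $n$-pointed rational curves over $\mathbb{C}$, and let $K$ be its canonical class. A divisor is {\it F-nef} if it has nonnegative degree on each one-dimensional boundary stratum, and the F-conjecture asserts that F-nef divisors are nef. Call a class an {\it effective boundary} if it is numerically equivalent to a nonnegative real combination of boundary divisors. Two routes to the F-conjecture were proposed.

\begin{conj}[\cite{GKM}, Question (0.13)]\label{conj_strong}
F-nef divisors on $\Mbar_{0,n}$ are effective boundaries.
\end{conj}

\begin{conj}[\cite{Gibney}, Conjecture 1]\label{conj_gibney}
F-nef divisors on $\Mbar_{0,n}$ can be written as $cK+E$, with $c\ge0$ and $E$ an effective boundary.
\end{conj}

Conjecture~\ref{conj_strong} is true for $n\le7$ \cite{Larsen} and for $n=8$ \cite{FM}. Pixton \cite{Pixton} refuted both conjectures for $n=12$ with a divisor $D_\PP$, which he showed by computer to be nef. He extended the failure of Conjecture~\ref{conj_strong} to all $n\ge12$ and predicted the same for Conjecture~\ref{conj_gibney}. Recently Alexeev disproved the F-conjecture itself, in every positive characteristic \cite{Alexeev-p} and, for very large $n$, in characteristic zero \cite{Alexeev-0}.

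Alexeev's results compare the F-nef cone with the nef cone. We ask instead how far a divisor that really is nef can be from an effective boundary. Let $H=\psi_n$ be the pullback of the hyperplane class under Kapranov's morphism $\Mbar_{0,n}\to\mathbb{P}^{n-3}$, and let $\deg(D)$ be the degree of the pushforward of $D$. If $\deg(D)>0$, then $D+t\deg(D)H$ is an effective boundary for large $t$, and the least such $t$ measures the failure of Conjecture~\ref{conj_strong}. Pixton's argument gives $t\ge 1/10$ for $D_\PP$. His example is also close to the boundary cone in another sense: by a computation of Castravet and Tevelev reported in \cite{Pixton}, it is the sum of an effective boundary and an effective divisor pulled back from $\Mbar_{0,8}$.

Our main result is that ample divisors can be very far from the boundary cone in both senses.

\begin{thm}\label{main}
There is a constant $\gamma>0$ such that, for every sufficiently large $n$ and $r=\gamma\sqrt n/(\log n)^{3/2}$, some ample divisor $D$ on $\Mbar_{0,n}$ has the following properties.
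\begin{enumerate}[(a)]
\item For $0\le t\le r$, the class $D+t\deg(D)H$ is not of the form $cK+E$ with $c\ge0$ and $E$ an effective boundary.
\item $D$ is not numerically equivalent to a nonnegative combination of $K$, boundary divisors, and pullbacks of arbitrary effective divisors under forgetful maps $\Mbar_{0,n}\to\Mbar_{0,s}$ with $s\le r$.
\end{enumerate}
\end{thm}

Part (a) is optimal up to the logarithmic factor, even among all F-nef divisors.

\begin{prop}\label{upper}
If $D$ is F-nef on $\Mbar_{0,n}$, then $D+2\sqrt n\deg(D)H$ is an effective boundary.
\end{prop}

Theorem~\ref{main} disproves Conjecture~\ref{conj_gibney} for all large $n$. A short additional argument confirms Pixton's prediction in the whole range, and for $n\ge13$ it removes the sign condition on $c$.

\begin{prop}\label{alln}
For every $n\ge12$ there is an ample divisor on $\Mbar_{0,n}$ that is not of the form $cK+E$ with $c\ge0$ and $E$ an effective boundary. For $n\ge13$ the same holds with $c$ allowed to be any real number.
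\end{prop}

The word ``ample'' in Proposition~\ref{alln} relies on Pixton's computation that $D_\PP$ is nef. Nothing else in this paper depends on a computer. We do not decide Conjecture~\ref{conj_strong} for $n=9,10,11$, and we do not close the logarithmic gap.

\begin{question}
Does Theorem~\ref{main}(a) hold with $r=\gamma\sqrt n$?
\end{question}

Section~\ref{notation} fixes notation. In Section~\ref{construction} we prove Proposition~\ref{alln}, build the divisor of Theorem~\ref{main} from a random family of subsets, and reduce the theorem to the nefness of this divisor. Nefness is the main difficulty, because the usual method of proving it is to exhibit an effective boundary on every stratum. We establish it in Section~\ref{nefness}, using a subharmonic function on each curve for which that method is unavailable. Section~\ref{bound} proves Proposition~\ref{upper}.

\section{Notation}\label{notation}

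\subsection{Divisors on $\Mbar_{0,n}$}
Put $m=n-1$ and $V=\{1,\dots,m\}$. The boundary divisors $\Delta_A$ are indexed by the sets $A\subset V$ with $2\le|A|\le m-1$. We use the standard relations
\begin{equation}\label{relations}
H=\sum_{A\ni i,j}\Delta_A,\qquad \psi_i+H=\sum_{A\ni i}\Delta_A\qquad(i\ne j\text{ in }V).
\end{equation}
By \cite{Kapranov}, $\Mbar_{0,n}$ is the iterated blow-up of $\mathbb{P}(\mathbb{C}^V/\mathbb{C}(1,\dots,1))$ along the subspaces $L_A=\{x_i=x_j\text{ for }i,j\in A\}$ with $3\le|A|\le m-1$. The exceptional divisors are the corresponding $\Delta_A$. Together with $H$ they form a basis of $\Pic(\Mbar_{0,n})$, and
\[
K=-(m-1)H+\sum_{|A|\ge3}(|A|-2)\Delta_A .
\]
For a real function $f$ on the subsets of $V$ that vanishes on sets of size at most one, put
\[
D_f=f(V)H-\sum_A f(A)\Delta_A .
\]
Call $f$ {\it reduced} if it also vanishes on pairs. Every real divisor class is $D_f$ for a unique reduced $f$, and then $\deg(D_f)=f(V)$.

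If $w$ assigns weights to the pairs in $V$, we write $w(A)$ for the total weight of the pairs contained in $A$. By \eqref{relations},
\begin{equation}\label{weights}
D_f+\bigl(w(V)-f(V)\bigr)H=\sum_A\bigl(w(A)-f(A)\bigr)\Delta_A .
\end{equation}
This is a form of Fedorchuk's description of effective boundaries by weighted graphs \cite{Fedorchuk}.

\subsection{Strata and curves}\label{strata}
A {\it frame} is a collection $\XX$ of disjoint nonempty {\it parts} $X_1,\dots,X_q\subset V$ with $q\ge3$. We always write $U$ for their union. Attaching fixed tails marked by $X_1,\dots,X_q$ and $(V\setminus U)\cup\{n\}$ gives a map $\Mbar_{0,q+1}\to\Mbar_{0,n}$. Call $A$ {\it admissible} if it is a union of at least two parts and $A\ne U$. Admissible sets index the boundary divisors of $\Mbar_{0,q+1}$. The pullback of $D_f$ is
\[
f(U)H+\sum_i f(X_i)\psi_i-\sum_{A\text{ admissible}}f(A)\Delta_A .
\]
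By \eqref{relations} this equals $D_{f_\XX}$, where
\[
f_\XX(A)=f(A)-\sum_{X_i\subset A}f(X_i).
\]
Taking $q=3$, we see that $D_f$ is F-nef exactly when
\begin{multline}\label{Fnef}
f(X\cup Y\cup Z)+f(X)+f(Y)+f(Z)\\ \ge f(X\cup Y)+f(X\cup Z)+f(Y\cup Z)
\end{multline}
for all disjoint nonempty $X,Y,Z\subset V$.

A {\it curve on the frame} $\XX$ is a morphism $C\to\Mbar_{0,q+1}$ from a smooth connected projective curve whose image meets the interior. Write $\deg_C(f)$ for the degree of $D_f$ on it. Every irreducible curve in $\Mbar_{0,n}$ meets the interior of some closed stratum that contains it. This stratum is a product of spaces $\Mbar_{0,q+1}$, and the restriction of $D_f$ to it is the sum of the pullbacks of the classes $D_{f_\XX}$ from the factors. Hence $D_f$ is nef if $\deg_C(f)\ge0$ for every curve on every frame.

For such a curve the numbers $a_A=\Delta_A\cdot C$ are nonnegative. A {\it cross pair} is a pair of points of $U$ in different parts. If $w$ is supported on cross pairs and $w(U)=f_\XX(U)$, then \eqref{weights} on $\Mbar_{0,q+1}$ gives
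\begin{equation}\label{degree}
\deg_C(f)=\sum_{A\text{ admissible}}a_A\bigl(w(A)-f_\XX(A)\bigr).
\end{equation}

\subsection{A random family of blocks}\label{blocks}
We replace Pixton's biplane by a random configuration. Put
\[
\lambda=10^4\log m,\quad N=\sqrt{m/\lambda},\quad k=m/N=\lambda N,\quad \ell=\lceil 3N\log m\rceil,\quad d=3\ell .
\]
Whenever these parameters are used, $m$ is assumed to be sufficiently large. In particular $\ell\le k/3000$ and $k=o(m)$. For a family $J$ of sets, $U_J$ denotes their union.

\begin{lemma}\label{random}
Fix $0<\eta\le1$. For large $m$ there is a family $\BB$ of $m$ subsets of $V$, called blocks, with these properties.
\begin{enumerate}[(i)]
\item Each block has between $k/2$ and $2k$ points, two blocks share at most $2\lambda$ points, and two points lie in at most $2\lambda$ common blocks.
\item Any $\ell$ blocks cover all but fewer than $\ell$ points of $V$.
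\item $|U_J\cap U_{J'}|\ge|J|+|J'|$ for all nonempty $J,J'\subset\BB$ of size at most $\ell$.
\item For each $A\subset V$, at most $3N/\eta^2$ blocks $B$ satisfy $\bigl||A\cap B|-|A|/N\bigr|>\eta k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put each point in each block independently with probability $1/N$. We show that each property fails with probability $o(1)$, using the Chernoff bounds \cite[Theorem 2.1]{JLR}.

The three quantities in (i) are binomial with means $k,\lambda,\lambda$, so (i) fails with probability $O(m^2e^{-\lambda/8})$. Note that (i) forces the blocks to be distinct. Property (ii) fails with probability at most $m^{2\ell}e^{-\ell^2/N}\le m^{-\ell}$.

For (iii) it is enough to show that $|B\cap U_J|\ge2|J|$ for every block $B$ and every $J$ with $|J|\le\ell$. If $B\in J$, this follows from (i). If $B\notin J$ and $|J|=j\le N$, then $|B\cap U_J|$ is binomial with mean at least $\lambda j/2$. So it is at least $\lambda j/4$ for all such $B$ and $J$, except with probability at most $\sum_{j\ge1}m^{j+1}e^{-\lambda j/16}$. If $|J|>N$, a subfamily of size $\lfloor N\rfloor$ already gives $\lambda\lfloor N\rfloor/4\ge2\ell$ points.

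For a given $A$, each block satisfies the inequality in (iv) with probability at most $2e^{-\eta^2k/3}$. With $j=\lceil3N/\eta^2\rceil$, property (iv) therefore fails with probability at most $2^m(2me^{-\eta^2k/3})^j\le(2/e)^m(2m)^j$.
\end{proof}

We fix such a family, taking for $\eta$ an absolute constant specified in Section~\ref{analytic}.

\section{The construction}\label{construction}
As in \cite{Pixton}, the obstruction is a numerical curve class; see also \cite{FM} for the relation between such classes and designs. Let $\mathcal A$ be a family of proper subsets of $V$, each of size at least three, and suppose that no pair of points lies in more than $e$ of them. Define $\Gamma=\Gamma(\mathcal A,e)$ on the Kapranov basis by
\[
H\cdot\Gamma=e,\qquad \Delta_A\cdot\Gamma=\begin{cases}1&\text{if }A\in\mathcal A,\\0&\text{if }A\notin\mathcal A\text{ and }|A|\ge3.\end{cases}
\]
By \eqref{relations}, $\Delta_{\{i,j\}}\cdot\Gamma$ is $e$ minus the number of members of $\mathcal A$ containing $i$ and $j$. So $\Gamma$ is nonnegative on every boundary divisor. For reduced $f$ we have
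\begin{equation}\label{pairing}
D_f\cdot\Gamma=ef(V)-\sum_{A\in\mathcal A}f(A),\qquad
K\cdot\Gamma=\sum_{A\in\mathcal A}(|A|-2)-(m-1)e .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{alln}]
Let $\PP$ be the $(11,5,2)$ biplane on $V_0=\{1,\dots,11\}$. It has eleven blocks of size five, and every pair of points lies in two of them. Pixton's nef divisor on $\Mbar_{0,12}$ is $D_\PP=D_{f_0}$, where $f_0$ is reduced, $f_0(V_0)=5$, and $f_0(B)=1$ for $B\in\PP$.

Let $Z=V\setminus V_0$, and let $\pi$ forget the markings in $Z$. Then $\pi^*D_\PP=D_f$ with $f(A)=f_0(A\cap V_0)$. Form $\mathcal A$ from $\PP$ by adding all of $Z$ to two of the blocks. Every pair in $V$ still lies in at most two members, so $\Gamma=\Gamma(\mathcal A,2)$ is defined. By \eqref{pairing},
\[
\pi^*D_\PP\cdot\Gamma=10-11=-1,\qquad K\cdot\Gamma=33+2|Z|-2(10+|Z|)=13 .
\]
Adding a small rational ample class to $\pi^*D_\PP$ and clearing denominators gives an ample divisor that is negative on $\Gamma$. This proves the first claim.

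If $n\ge13$, let $\Phi$ be a general fiber of the map forgetting one point of $Z$. It is nonnegative on boundary divisors, is contracted by $\pi$, and has $K\cdot\Phi=-2$. The same argument applies to $2\Gamma+13\Phi$, on which $K$ vanishes.
\end{proof}

We now define the divisor of Theorem~\ref{main}. For $J\subset\BB$ and $A\subset V$ put
\[
g(J,A)=|J|-|U_J\setminus A|,\qquad \tau_s(A)=\max(0,\,s-|V\setminus A|).
\]
From here until Section~\ref{bound}, $f$ and $F$ denote the functions
\[
f(A)=\max\Bigl(\tau_d(A),\ \max_{|J|\le\ell}g(J,A)\Bigr),\qquad F=f+\Lambda\tau_{2d},\qquad\Lambda=160000 .
\]
The definition of $f$ resembles that of the distance functions in \cite{Alexeev-p}. Clearly $f$ is monotone, $0\le f\le f(V)=d$, and $f(B)\ge1$ for every block $B$. Adding one point to $A$ increases $f(A)$ by at most one.

\begin{lemma}\label{properties}
The function $f$ has the following properties.
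\begin{enumerate}[(a)]
\item $g(J,A)\le f(A)$ whenever $|J|\le2\ell$.
\item $f$ is supermodular: $f(A)+f(A')\le f(A\cup A')+f(A\cap A')$.
\item If $f(A)>0$, then $|A|\ge100d$.
\item If $f(A)>0$ and $f(A')>0$, then $A$ meets $A'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $\ell<|J|\le2\ell$, then Lemma~\ref{random}(ii) gives $g(J,A)\le3\ell-|V\setminus A|\le\tau_d(A)$.

(b) Checking one point at a time, and using $U_{J\cap J'}\subset U_J\cap U_{J'}$, we get
\begin{equation}\label{joint}
g(J,A)+g(J',A')\le g(J\cup J',A\cup A')+g(J\cap J',A\cap A').
\end{equation}
Together with (a), this proves (b) when both $f(A)$ and $f(A')$ are attained by $g$. Otherwise we may assume that $f(A)=d-|V\setminus A|$, and then
\[
f(A\cup A')-f(A)\ge|A'\setminus A|\ge f(A')-f(A\cap A').
\]

(c) Either $|V\setminus A|<d$, or $|U_J\setminus A|<|J|\le\ell$ for some nonempty $J$. In both cases $|A|>k/2-\ell\ge100d$.

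(d) Suppose that $A$ and $A'$ are disjoint. By (c), $\tau_d$ vanishes on both. So $g(J,A)>0$ and $g(J',A')>0$ for some nonempty $J,J'$ of size at most $\ell$. The set $U_J\cap U_{J'}$ lies in $(U_J\setminus A)\cup(U_{J'}\setminus A')$, which has fewer than $|J|+|J'|$ points. This contradicts Lemma~\ref{random}(iii).
\end{proof}

In particular $F$ is reduced, and $\deg(D_F)=(2\Lambda+1)d$. We prove the following in Section~\ref{nefness}.

\begin{prop}\label{nef}
For large $m$ the divisor $D_F$ is nef.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $r_0=m/(4\lambda F(V))$. This has order $\sqrt n/(\log n)^{3/2}$, so we can choose $\gamma$ with $1\le r\le r_0$ for large $n$. For $s\in\{1,r\}$ let $\Gamma_s=\Gamma(\BB,2\lambda s)$. These classes are defined by Lemma~\ref{random}(i), and they are nonnegative on boundary divisors. Since $2\lambda r_0\le m/(2d)=o(k)$, formula \eqref{pairing} gives
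\[
K\cdot\Gamma_s\ge m(k/2-2-2\lambda r_0)>0 .
\]
It also gives
\[
(D_F+r\deg(D_F)H)\cdot\Gamma_1\le2\lambda(1+r)F(V)-m<0
\]
and
\[
D_F\cdot\Gamma_r\le2\lambda rF(V)-m<0 .
\]
By Proposition~\ref{nef}, adding a small rational ample class to $D_F$ and clearing denominators gives an ample divisor $D$ for which both intersection numbers are still negative. Since $H\cdot\Gamma_1>0$, part (a) follows.

For (b) we must show that $\Gamma_r$ is nonnegative on every non-boundary component $G$ of the pullback of an effective divisor from $\Mbar_{0,s}$ with $s\le r$. Such a $G$ is the proper transform of a hypersurface $\{P=0\}$, where $P$ is a homogeneous translation-invariant polynomial in the variables $x_i$, $i\in S$, for some $S\subset V$ with $|S|\le r$. If $\mu_B$ is the multiplicity of $P$ along $L_B$, then
\[
G\cdot\Gamma_r=2\lambda r\deg P-\sum_{B\in\BB}\mu_B .
\]
We have $\mu_B=0$ when $|B\cap S|\le1$. Fix a monomial $\prod x_i^{b_i}$ occurring in $P$. Since $L_B$ contains the subspace where $x_i=0$ for all $i\in B$, we have $\mu_B\le\sum_{i\in B}b_i$. Each $i\in S$ lies in at most $2\lambda r$ blocks with $|B\cap S|\ge2$. Hence $\sum_B\mu_B\le2\lambda r\deg P$, as required.
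\end{proof}

\section{Nefness}\label{nefness}
Fix a frame $\XX$ and a curve $C$ on it, with the notation of Section~\ref{strata}. We must show that $\deg_C(F)\ge0$. Call the frame {\it fine} if $|V\setminus U|<d$ and every part has fewer than $2d$ points. The interior of $\Mbar_{0,n}$ corresponds to a fine frame.

\subsection{Frames that are not fine}
On these frames $D_F$ restricts to an effective boundary. We first recall the greedy construction of Shapley \cite{Shapley}. Let $h$ be supermodular and vanish on sets of size at most one, and suppose that $h(X_j)=0$ for $j\ge2$. For each $j\ge2$, give one pair joining $X_1$ to $X_j$ the weight
\[
h(X_1\cup\dots\cup X_j)-h(X_1\cup\dots\cup X_{j-1}).
\]
We call this the {\it star weighting} $w_h$. It has $w_h(U)=h_\XX(U)$, and it vanishes on admissible sets that do not contain $X_1$. If $A$ is admissible and contains $X_1$, then adding its parts in order and using supermodularity gives $w_h(A)\ge h_\XX(A)$. So \eqref{degree} shows that
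\begin{equation}\label{star}
\deg_C(h)\ge0\quad\text{if $h$ vanishes on all subsets of $U\setminus X_1$.}
\end{equation}

The next lemma is a case of the nefness of GIT polarizations \cite{AS}. We include the short proof.

\begin{lemma}\label{tau}
On any frame, $\deg_C(\tau_{2d})\ge0$.
\end{lemma}
\begin{proof}
The function $\tau_{2d}$ is supermodular, and we may assume that $\tau_{2d}(U)>0$. If some part has at least $2d$ points, we call it $X_1$ and use \eqref{star}. Otherwise $\tau_{2d}$ vanishes on the parts, and we can greedily choose $\tau_{2d}(U)$ disjoint cross pairs. A set $A\subset U$ contains all but at most $|U\setminus A|$ of these pairs, and hence at least $\tau_{2d}(A)$ of them. Now apply \eqref{degree}.
\end{proof}

\begin{lemma}\label{matching}
Let $Y$ be a union of parts on each of which $f$ vanishes, and suppose that $|V\setminus Y|\ge d$. Then $f(Y)\le\ell$, and there are $f(Y)$ disjoint cross pairs in $Y$ such that every $A\subset Y$ contains at least $f(A)$ of them.
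\end{lemma}
\begin{proof}
The function $\tau_d$ vanishes on subsets of $Y$. So $f(Y)=g(J,Y)\le\ell$ for some $J$ with $|J|\le\ell$. Let $M=U_J\setminus Y$; then $|M|=|J|-f(Y)$. For $B\in J$ let $X(B)\subset Y$ be a part having largest intersection with $B$. Form the bipartite graph that joins each $B\in J$ to the points of $B\setminus X(B)$.

We check Hall's condition for a nonempty $J'\subset J$. If $X(B)$ is the same part $X$ for all $B\in J'$, then $J'$ has $|U_{J'}\setminus X|\ge|J'|$ neighbors, because $g(J',X)\le f(X)=0$. Otherwise split $J'$ into the family $J_1$ of blocks with one given value of $X(B)$ and the remaining family $J_2$, both nonempty. Every point of $U_{J_1}\cap U_{J_2}$ is a neighbor of $J'$, and there are at least $|J'|$ such points by Lemma~\ref{random}(iii).

Hall's condition also holds for subsets $M'\subset M$. Indeed, the neighbors of $M'$ form the family $J'$ of blocks of $J$ that meet $M'$, and
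\[
f(Y)\ge g(J\setminus J',Y)\ge f(Y)-|J'|+|M'| .
\]
So one matching covers $J$ and another covers $M$. By the Mendelsohn--Dulmage theorem \cite{MD}, a single matching then covers both. Let $p(B)$ be the point that it assigns to $B$.

Exactly $f(Y)$ blocks of $J$ have $p(B)\in Y$. For such a block, at least $|B\cap Y|/2\ge(k/2-\ell)/2>2\ell$ points of $B\cap Y$ lie outside the part containing $p(B)$, by the choice of $X(B)$. We pick one of them as $p'(B)$, keeping all the points $p(B)$ and $p'(B)$ distinct. This gives $f(Y)$ disjoint cross pairs $\{p(B),p'(B)\}$.

Let $A\subset Y$, and write $f(A)=g(J',A)$ with $|J'|\le\ell$. By \eqref{joint} and Lemma~\ref{properties}(a),
\[
g(J\cap J',A)\ge f(A)+f(Y)-g(J\cup J',Y)\ge f(A),
\]
so we may assume that $J'\subset J$. Each $B\in J'$ either contributes a pair contained in $A$, or has one of its chosen points in $U_{J'}\setminus A$. Hence $A$ contains at least $g(J',A)=f(A)$ pairs.
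\end{proof}

\begin{lemma}\label{coarse}
If the frame is not fine, then $\deg_C(F)\ge0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{tau}, it suffices to show that $\deg_C(f)\ge0$ or that $\deg_C(f+\tau_{2d})\ge0$. If $f$ is positive on some part, we call it $X_1$; then $\deg_C(f)\ge0$ by Lemma~\ref{properties}(d) and \eqref{star}. So assume that $f$ vanishes on all parts. If $|V\setminus U|\ge d$, then $\deg_C(f)\ge0$ by \eqref{degree} and Lemma~\ref{matching} with $Y=U$.

In the remaining case $|V\setminus U|<d$ and, say, $|X_1|\ge2d$. Put $Y=U\setminus X_1$. If $f(Y)=0$, then \eqref{star} applies. Otherwise $|Y|\ge100d$, so $\tau_{2d}$ vanishes on $X_1$ as well as on all subsets of $Y$. Take the $f(Y)\le\ell$ pairs given by Lemma~\ref{matching}. Since $d<\tau_{2d}(U)\le2d$, we can add pairs joining $X_1$ to $Y$ until we have $\tau_{2d}(U)$ disjoint cross pairs. Let $w$ give each of them weight one.

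As in Lemma~\ref{tau}, we have $w(A)\ge\tau_{2d}(A)$ for all $A\subset U$. For $A\subset Y$ we have $w(A)\ge f(A)=f(A)+\tau_{2d}(A)$. Therefore $w+w_f$ is at least $f+\tau_{2d}$ on every admissible set, and the two agree on $U$. Now \eqref{degree} gives $\deg_C(f+\tau_{2d})\ge0$.
\end{proof}

\subsection{An analytic inequality}\label{analytic}
Assume from now on that the frame is fine. For admissible $A$, let $\rho(A)$ be the proportion of all cross pairs that lie in $A$, and put
\[
y(A)=|U\setminus A|,\qquad \nu(A)=\#\{B\in\BB:|B\setminus A|<\ell\}.
\]
Call $A$ {\it small} if $|A|\le m/200$. The next lemma says that a complex curve cannot meet the divisors $\Delta_B$ as often as the classes $\Gamma_s$ do. It is the only step in the proof of Theorem~\ref{main} that needs the complex numbers.

\begin{lemma}\label{key}
There is an absolute constant $c_0$ such that, for large $m$, every curve on a fine frame satisfies
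\[
\sum_{A\text{ small}}a_A\,\nu(A)\le c_0N\sum_{A}a_A\,\rho(A)\Bigl(\frac{y(A)}m\Bigr)^2 .
\]
\end{lemma}

The proof follows the pattern of the analytic lower bounds for Seshadri constants \cite{Demailly}: we cut off logarithmic poles, and compare their total mass with the curvature lost in doing so.

\begin{proof}
Let $C^\circ\subset C$ be the preimage of the interior. Let $\Omega$ be the set of tuples $\omega=(T,i,j)$, where $T$ is an ordered triple and the five entries are points of $U$ in five different parts. Let $\Omega_B\subset\Omega$ be the subset where $i,j\in B$. Since the frame is fine,
\begin{equation}\label{omega}
|\Omega|=(1-o(1))m^5,\qquad |\Omega_B|\ge m^3k^2/5 .
\end{equation}
Let $x^T_i\colon C\to\mathbb{P}^1$ be the cross-ratio that gives the position of the part containing $i$ when the parts containing $T$ are placed at $0,1,\infty$. Write
\[
\sigma(x,x')=\frac{|x-x'|}{\sqrt{(1+|x|^2)(1+|x'|^2)}}
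\]
for the chordal distance, and put $\sigma_\omega=\sigma(x^T_i,x^T_j)$.

The map $(x_i^T,x_j^T)\colon\Mbar_{0,5}\to\mathbb{P}^1\times\mathbb{P}^1$ is the blow-up of three points of the diagonal. It pulls the diagonal back to the sum of the four boundary divisors that do not separate $i$ from $j$. A stable five-pointed rational curve is a chain, so it has two markings that are separated by all of its nodes. Thus the $120$ functions $\sigma_\omega$ on $\Mbar_{0,5}$ have no common zero. By compactness their maximum is everywhere at least $4\varepsilon$, for an absolute constant $\varepsilon>0$. Hence for each $z\in C^\circ$,
\begin{equation}\label{wide}
\#\{\omega\in\Omega:\sigma_\omega(z)\ge4\varepsilon\}\ge|\Omega|/120\ge m^5/125 .
\end{equation}
Fix a partition of $\mathbb{P}^1(\mathbb{C})$ into $Q$ cells of diameter at most $\varepsilon$. The constant in Lemma~\ref{random} is $\eta=10^{-4}Q^{-2}$.

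Call a block $B$ {\it spread at $z$} if at least $m^3k^2/150$ tuples $\omega\in\Omega_B$ have $\sigma_\omega(z)>\varepsilon$. This is an open condition on $z$. Let $J(z)$ be the family of blocks that are not spread at $z$.

\smallskip\noindent{\it Step 1: $|J(z)|\le c_1N$ for $z\in C^\circ$, where $c_1=3000Q/\eta^2$.}
For each triple $T$, sort the points $i\in U$ outside the three parts containing $T$ into sets $A_1,\dots,A_Q$, according to the cell containing $x_i^T(z)$. Call two cells {\it far} if their distance exceeds $\varepsilon$. Let $\pi_T\le m^2$ be the sum of $|A_u||A_v|$ over ordered pairs of far cells. By \eqref{wide}, $\sum_T\pi_T\ge m^5/125$.

Call $T$ {\it bad for $B$} if $\bigl||A_u\cap B|-|A_u|/N\bigr|>\eta k$ for some $u$. If $T$ is not bad for $B$, then at least $\pi_T/N^2-3Q^2\eta k^2$ ordered pairs in $B$ lie in far cells. Each of these gives a tuple in $\Omega_B$ with $\sigma_\omega(z)>\varepsilon$. So if at most $m^3/1000$ triples are bad for $B$, the number of such tuples is at least
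\[
\Bigl(\frac1{125}-\frac1{1000}-3Q^2\eta\Bigr)m^3k^2>\frac{m^3k^2}{150},
\]
and $B$ is spread at $z$. By Lemma~\ref{random}(iv), each triple is bad for at most $3QN/\eta^2$ blocks. The bound on $|J(z)|$ follows.

\smallskip\noindent{\it Step 2: a potential on $C^\circ$.}
Put $R=10^4(2+2c_1)$, and let $J\subset\BB$ have size at most $c_1N$. A {\it $J$-system} is a choice of probability measures $p_B$ on $\Omega_B$, for $B\in J$, such that
\begin{enumerate}
\item[(S1)] $p_B(\omega)\le200/(m^3k^2)$ for all $B$ and $\omega$;
\item[(S2)] $\sum_{B\in J}\sum_j\bigl(p_B(T,i,j)+p_B(T,j,i)\bigr)\le800R/(m^3k)$ for all $T$ and $i$.
\end{enumerate}
Call a point {\it crowded} if it lies in more than $R$ blocks of $J$. Since $|B|\le2k$, condition (S1) implies (S2) at every point $i$ that is not crowded. For any block $B$,
\[
\sum_{B'\in J}|B\cap B'|\le2k+2\lambda c_1N=Rk/10^4 ,
\]
so $B$ has at most $k/10^4$ crowded points. Consequently
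\begin{equation}\label{crowded}
\#\{(T,i,j)\in\Omega_B: i\text{ or }j\text{ is crowded}\}\le m^3k^2/2500 .
\end{equation}
By \eqref{omega} and \eqref{crowded}, the uniform measures on the tuples with $i$ and $j$ not crowded form a $J$-system. So the $J$-systems form a nonempty polytope.

Fix a smooth function $\varphi\le0$ on $(0,\infty)$ with $\varphi(u)=\log u$ for $u\le\varepsilon/2$ and $\varphi(u)=0$ for $u\ge\varepsilon$. For $z\in C^\circ$ define
\[
G_J(z)=\max_{J\text{-systems}}\ \sum_{B\in J}\sum_{\omega\in\Omega_B}p_B(\omega)\,\varphi(\sigma_\omega(z)),\qquad G(z)=G_{J(z)}(z).
\]
We claim that $G_J(z)=G(z)$ whenever $J\supset J(z)$ and $|J|\le c_1N$. Restricting a $J$-system to $J(z)$ shows that $G_J(z)\le G(z)$.

Conversely, take an optimal $J(z)$-system. For each $B\in J\setminus J(z)$, let $p_B$ be uniform on the tuples of $\Omega_B$ for which $\sigma_\omega(z)>\varepsilon$ and neither $i$ nor $j$ is crowded for $J$. Since $B$ is spread at $z$ and $\frac1{150}-\frac1{2500}>\frac1{200}$, condition (S1) holds by \eqref{crowded}. The sums in (S2) are unchanged at crowded points, and (S2) is automatic at the other points. So we have a $J$-system, and its new terms vanish at $z$. This proves the claim.

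Let $z_0\in C^\circ$. For $z$ near $z_0$ we have $J(z)\subset J(z_0)$, and hence $G=G_{J(z_0)}$ near $z_0$. Thus $G$ is locally the maximum of finitely many smooth functions, one for each vertex of a polytope of systems.

\smallskip\noindent{\it Step 3: the curvature of $G$.}
Normalize $dd^c$ so that $dd^c\log|x|$ is the unit mass at $0$, and let $\theta$ be the Fubini--Study form of mass one. Off the diagonal of $\mathbb{P}^1\times\mathbb{P}^1$ we have $dd^c\log\sigma=-\theta_1-\theta_2$, where $\theta_1,\theta_2$ are the pullbacks of $\theta$ from the factors. By compactness, $dd^c\varphi(\sigma)\ge-c_2(\theta_1+\theta_2)$ off the diagonal, for an absolute constant $c_2$. By (S2), each of the smooth functions in Step 2 has $dd^c\ge-\Theta$, where
\[
\Theta=\frac{800Rc_2}{m^3k}\sum_{T,i}(x_i^T)^*\theta .
\]
A maximum of finitely many subharmonic functions is subharmonic, so $dd^cG+\Theta\ge0$ on $C^\circ$. Since $G\le0$ and $\Theta$ is smooth on $C$, the function $G$ extends across the finite set $C\setminus C^\circ$ with the same inequality. The positive measure $dd^cG+\Theta$ on $C$ has total mass $\int_C\Theta$.

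Write $T=(t_1,t_2,t_3)$. The degree of $x_i^T$ is the sum of $a_A$ over the admissible $A$ that meet $\{t_1,t_2,t_3,i\}$ in exactly $\{t_1,i\}$ or exactly $\{t_2,t_3\}$. A given $A$ occurs for at most $2\rho(A)m^2y(A)^2$ choices of $(T,i)$. Since $m/k=N$,
\begin{equation}\label{mass}
\int_C\Theta\le1600Rc_2N\sum_Aa_A\,\rho(A)\Bigl(\frac{y(A)}m\Bigr)^2 .
\end{equation}

\smallskip\noindent{\it Step 4: the poles of $G$.}
Let $z_0\in C\setminus C^\circ$, and let $\zeta$ be a local coordinate centered at $z_0$. Write $\ord(A)$ for the multiplicity at $z_0$ of the pullback of $\Delta_A$ to $C$. Say that $A$ {\it collapses} $(T,i,j)$ if $A$ contains $i$ and $j$ and at most one entry of $T$. The description of the pullback of the diagonal gives
\begin{equation}\label{pole}
\varphi(\sigma_\omega)\le\Bigl(\sum_{A\text{ collapses }\omega}\ord(A)\Bigr)\log|\zeta|+O(1)\qquad\text{near }z_0 .
\end{equation}
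Suppose that $A$ is small, $\ord(A)>0$, and $|B\setminus A|<\ell$. The number of tuples in $\Omega_B$ that $A$ does not collapse is at most
\[
2\ell\cdot2k\cdot m^3+3m\Bigl(\frac m{200}\Bigr)^2(2k)^2\le\frac{m^3k^2}{400}.
\]
It follows that $B\in J(z)$ for all $z\ne z_0$ near $z_0$. It also follows, by (S1), that in any system the measure $p_B$ gives mass at least $1/2$ to the tuples that $A$ collapses. Summing \eqref{pole}, we get
\[
G\le\frac12\Bigl(\sum_{A\text{ small}}\ord(A)\,\nu(A)\Bigr)\log|\zeta|+O(1)\qquad\text{near }z_0 .
\]
So the mass of $dd^cG+\Theta$ at $z_0$ is at least the coefficient of $\log|\zeta|$ here. Summing over $z_0$ and comparing with \eqref{mass} proves the lemma, with $c_0=3200Rc_2$.
\end{proof}

\subsection{Fine frames}
\begin{proof}[Proof of Proposition~\ref{nef}]
By Lemma~\ref{coarse} we may assume that the frame is fine. Then $F$ vanishes on the parts, $\tau_{2d}(U)>d$, and $\Lambda d\le F(U)\le3\Lambda d$. Giving all cross pairs the same weight in \eqref{degree}, we obtain
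\[
\deg_C(F)=\sum_Aa_A\,b_A,\qquad b_A=F(U)\rho(A)-F(A).
\]
We estimate $b_A$ in three ranges, writing $y=y(A)$.

Suppose that $A$ is small. Then $F(A)=f(A)=g(J,A)\ge0$ for some $J$ with $|J|\le\ell$. If this number is positive, every $B\in J$ has $|B\setminus A|<\ell$. So $F(A)\le\nu(A)$, and $b_A\ge d\rho(A)-\nu(A)$.

Suppose that $A$ is not small and $y>m/20$. Then $F(A)=f(A)\le d$, and $\rho(A)\ge|A|(|A|-2d)/m^2\ge2/\Lambda$. So $b_A\ge d$.

Suppose that $y\le m/20$. Then $1-\rho(A)\le2y/(|U|-2d)\le3y/m$. Since $f$ is monotone and $\tau_{2d}(U)>d$, we also have $F(U)-F(A)\ge\Lambda\min(y,d)$. As $\max(y,d)\le m/20$, this gives
\[
b_A\ge\Lambda\min(y,d)-\frac{9\Lambda dy}m\ge\frac{11\Lambda dy}m .
\]

Combining the three estimates gives
\[
\deg_C(F)\ge d\sum_Aa_A\,\rho(A)\Bigl(\frac{y(A)}m\Bigr)^2-\sum_{A\text{ small}}a_A\,\nu(A).
\]
For large $m$ we have $d\ge9N\log m\ge c_0N$, so the right side is nonnegative by Lemma~\ref{key}.
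\end{proof}

\section{The upper bound}\label{bound}
The exponent $1/2$ comes from a known $O(\sqrt m)$ bound for dominating a superadditive set function by an additive one (compare \cite{Bachrach}). We include the greedy argument.

\begin{proof}[Proof of Proposition~\ref{upper}]
Write $D=D_f$ with $f$ reduced. For $i\in V$ put $V_i=\{1,\dots,i-1\}$, and for $A\subset V_i$ put $\beta_i(A)=f(A\cup\{i\})-f(A)$. By \eqref{Fnef} with $X=\{i\}$, we have $\beta_i(Y\cup Z)\ge\beta_i(Y)+\beta_i(Z)$ for disjoint $Y$ and $Z$. Since $\beta_i$ vanishes on singletons, it is nonnegative and monotone.

Choose $A_1,A_2,\dots\subset V_i$ successively until $V_i$ is exhausted, with $A_u$ maximizing $\beta_i$ among the nonempty sets of size at most $\sqrt m$ that are disjoint from the earlier ones. For $j\in A_u$, give the pair $\{i,j\}$ the weight
\[
w_{ij}=\beta_i(A_u)+\beta_i(V_i)/\sqrt m .
\]
Superadditivity gives $\sum_{j<i}w_{ij}\le2\sqrt m\,\beta_i(V_i)$.

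We also have $\sum_{j\in A}w_{ij}\ge\beta_i(A)$ for every nonempty $A\subset V_i$. If $|A|>\sqrt m$, the second term of $w_{ij}$ suffices. If $|A|\le\sqrt m$, the first $A_u$ that meets $A$ has $\beta_i(A_u)\ge\beta_i(A)$.

Now $f(A)=\sum_{i\in A}\beta_i(A\cap V_i)$ for every $A\subset V$. Hence $w(A)\ge f(A)$ for all $A$, and $w(V)\le2\sqrt m\,f(V)$. By \eqref{weights}, $D+(w(V)-f(V))H$ is an effective boundary. So is $H$, by \eqref{relations}, and the proposition follows.
\end{proof}

\end{document}
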